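\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Norm}[1]{\left\|#1\right\|}

\begin{document}
\title[Bochner-Riesz multipliers and Cantor staircases]{A short proof of improved $L^p$ bounds for Bochner-Riesz multipliers associated with rough convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B15}

\begin{abstract}
We study the multipliers $(1-\rho(\xi))_+^{\lambda}$, where $\rho$ is the Minkowski functional of a planar convex domain. Cladek showed that for certain domains the general $L^p$ bounds of Seeger and Ziesler can be improved. We give a short proof of her theorem, which also enlarges the range of the dimension $\kappa_\Omega$ from $(0,\frac1{4m-2}]$ to $(0,\frac1{m+1}]$. Our domain is a square whose corners are rounded off by the primitive of a Cantor staircase. The multiplier is decomposed by subdividing tent functions, and the kernel estimates follow from convexity and Plancherel's theorem.
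\end{abstract}
\maketitle

\section{Introduction}

For $\lambda>0$, the Bochner-Riesz operator on $\R^2$ has Fourier multiplier $(1-|\xi|)_+^\lambda$. Carleson and Sj\"olin \cite{cs} proved that it is bounded on $L^p$ when $\lambda>|\frac2p-1|-\frac12$, and other proofs were found by Fefferman \cite{feff} and C\'ordoba \cite{cor}. The disc multiplier, which corresponds to $\lambda=0$, is bounded only on $L^2$ \cite{feff2}. The disc may be replaced by any \emph{convex domain}, that is, any bounded open convex set $\Omega\subset\R^2$ with $0\in\Omega$. Writing $\rho(\xi)=\inf\{t>0:\xi\in t\Omega\}$, we set
\begin{align*}
\mathcal F[T_\lambda f](\xi)=(1-\rho(\xi))_+^\lambda\widehat f(\xi),
\end{align*}
where for $\lambda=0$ the multiplier is the indicator function $1_\Omega$.

Smooth domains behave like the disc \cite{sjolin}, while for polygons every $\lambda>0$ is admissible on every $L^p$ \cite{pod}. Seeger and Ziesler \cite{sz} found a parameter that connects these two cases. A \emph{$\delta$-cap} is a set $\{\xi\in\partial\Omega:\operatorname{dist}(\xi,\ell)<\delta\}$, where $\ell$ is a supporting line of $\Omega$. If $N(\Omega,\delta)$ is the least number of $\delta$-caps that cover $\partial\Omega$, their parameter is
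\begin{align*}
\kappa_\Omega=\limsup_{\delta\to0}\frac{\log N(\Omega,\delta)}{\log\delta^{-1}}\in[0,\tfrac12].
\end{align*}

\begin{customthm}{A}[\cite{sz}]\label{szthm}
For every convex domain and $1\le p\le\infty$, the operator $T_\lambda$ is bounded on $L^p(\R^2)$ provided $\lambda>\max\{0,\kappa_\Omega(4|\frac1p-\frac12|-1)\}$.
\end{customthm}

Seeger and Ziesler gave examples for which this is sharp. Cladek \cite[Theorem 1.1]{cl} showed that for other domains it is not, by proving the following statement for $0<\kappa\le\frac1{4m-2}$. We prove it in a larger range.

\begin{theorem}\label{main}
Fix an integer $m\ge2$ and $0<\kappa\le\frac1{m+1}$. There is a convex domain $\Omega$ with $\kappa_\Omega=\kappa$ that has the following properties.
\begin{enumerate}
\item If $1\le p\le\frac{2m}{2m-1}$ and $\lambda>\kappa(\frac{m+2}p-m-1)$, then $T_\lambda$ is bounded on $L^p(\R^2)$.
\item If $\frac43\le p\le4$ and $\lambda>0$, then $T_\lambda$ is bounded on $L^p(\R^2)$. If $\lambda\le0$, it is unbounded for every $p\ne2$.
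\end{enumerate}
\end{theorem}

The exception $p=2$ is left implicit in \cite{cl}; it is necessary because $T_0$ is bounded on $L^2$.

Two later papers are closely related. Roy \cite{roy} used Bose--Chowla sets and Cladek's additive energy criterion to reach $\kappa=\frac1{2m}$, with an arbitrarily small loss in $\lambda$. Using decoupling, he also obtained better bounds for $p$ near $1$, and showed that Theorem \ref{szthm} can be improved for some domain of each dimension in $(0,\frac12)$. Orponen and Roy \cite{or} used a two-ends Furstenberg estimate to find a domain with $\kappa_\Omega=\frac16$ for which $T_\lambda$ is bounded on $L^6$ for all $\lambda>0$. We do not recover these further improvements. Our aim is a short route to Theorem \ref{main}.

We keep the plan of \cite{cl}, which goes back to \cite{feff} and \cite{cor}. A Cantor set with increasing branching and few additive coincidences reduces an $L^{2m}$ norm to a square function, and the square function is controlled by a Nikodym maximal function. The simplification comes from three changes.

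First, we do not lift the Cantor set to a parabola. We take a boundary curve $\gamma$ with $\gamma''=2\mu$, where $\mu$ is a Cantor measure given by an explicit series. Both the value of $\kappa_\Omega$ and the additive structure can be read off from two inequalities for $\mu$. Since $\partial\Omega$ is $C^1$, it has a normal in every direction. The case $\lambda=0$ therefore follows from Fefferman's counterexample, without the theorem of Bateman \cite{bateman} used in \cite{cl}.

Second, we decompose the multiplier by splitting tent functions until $\gamma$ is flat on each of them. This treats the Cantor set and its gaps in the same way. It also produces equally spaced pieces at each scale, so Bessel's inequality takes the place of Rubio de Francia's theorem \cite{rubio}.

Third, after an affine change of variables each piece of the multiplier is a smooth function of a bounded concave function, times a cutoff. This alone gives enough decay of its kernel, so we need none of the estimates of \cite{sz}, nor Theorem \ref{szthm}. Apart from textbook facts, the only result we quote is Fefferman's counterexample, and it is used only for $\lambda=0$.

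Several ingredients have earlier sources. Primitives of Cantor functions appear in \cite{cl2} as examples of boundaries with $0<\kappa_\Omega<\frac12$. Singular measures with regular convolution powers were constructed by K\"orner \cite{korner} and by Chen and Seeger \cite{chs}. The use of logarithms to avoid additive coincidences is borrowed from Ruzsa \cite{ruzsa}.

Section \ref{prelim} contains two analytic lemmas. The domain is built and decomposed in Section \ref{constr}, Theorem \ref{main} is proved in Section \ref{proofsec}, and Section \ref{concl} comments on the range of $\kappa$.

\begin{remark}
Implicit constants may depend on $m$, $\kappa$ and fixed cutoff functions. We write $A\lessapprox B$ if $A\le C_\epsilon\delta^{-\epsilon}B$ for every $\epsilon>0$. The operator with multiplier $h$ is $h(D)$, and $\Norm h_{M_p}$ is its norm on $L^p$. Intervals are dilated about their centers, and logarithms are natural.
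\end{remark}

\section{Preliminaries on concave functions and square functions}\label{prelim}

Put $w(x)=(1+|x|)^{-5/2}\in L^1(\R^2)$, and fix $\chi\in C_0^\infty((-2,2)^2)$ with $\chi=1$ on $[-1,1]^2$. The first lemma adapts Zygmund's argument for H\"older functions of bounded variation \cite[Chapter VI]{zyg}.

\begin{lemma}\label{kernel}
Let $\phi\in C_0^\infty(\R)$, and let $g$ be a concave function on $\R^2$ with $|g|\le B$ on $[-2,2]^2$. Then $F=\chi\cdot(\phi\circ g)$ satisfies
\begin{align*}
\int|\mathcal F^{-1}F(x)|^2\,w(x)^{-1}\,dx\le C(\phi,B).
\end{align*}
\end{lemma}

\begin{proof}
By concavity, $g$ has Lipschitz constant $O(B)$ on a square containing the support of $\chi$, and $\partial_1g$ is monotone on horizontal lines. Hence $\partial_1F=(\partial_1\chi)\phi(g)+\chi\phi'(g)\partial_1g$ is $O(1)$ and has variation $O(1)$ on each horizontal line. For $L\ge1$, the difference $\Delta=\partial_1F(\cdot+e_1/L)-\partial_1F$ therefore obeys
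\begin{align*}
\Norm\Delta_2^2\le\Norm\Delta_\infty\Norm\Delta_1\lesssim L^{-1}.
\end{align*}
Since $|x_1(e^{-ix_1/L}-1)|\gtrsim L$ when $L\le|x_1|\le2L$, Plancherel's theorem gives
\begin{align*}
\int_{L\le|x_1|\le2L}|\mathcal F^{-1}F|^2\,dx\lesssim L^{-3}.
\end{align*}
The same holds for $x_2$, and $\Norm F_2\lesssim1$. Now sum over dyadic $L$.
\end{proof}

For $I=[c-r,c+r]$, let $\Lambda_I(t)=(1-|t-c|/r)_+$ be the tent function on $I$, and let $P_I$ be the operator on $\R^2$ with multiplier $\Lambda_I(\xi_1)$. It is convolution in $x_1$ with a modulated Fej\'er kernel of $L^1$ norm one. The next lemma combines the Littlewood-Paley inequality for equal intervals, due to Carleson (see \cite{cor3}), with C\'ordoba's maximal estimate \cite{cor2}. We include the standard proofs of both.

\begin{lemma}\label{square}
Let $r,\sigma>0$, and consider $N$ distinct intervals $I=[c-r,c+r]$ with $c\in r\mathbb Z$. Given slopes $\theta_I\in[-1,1]$, put
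\begin{align}\label{weight}
w_I(x)=r\sigma\,w\big(r(x_1+\theta_Ix_2),\sigma x_2\big).
\end{align}
Then for $2\le n<\infty$,
\begin{align*}
\Big\|\sum_Iw_I*|P_If|^2\Big\|_n\lesssim N^{1-2/n}\log(2+r/\sigma)\Norm f_{2n}^2.
\end{align*}
\end{lemma}

\begin{proof}
For $g\ge0$ we have $\int g\sum_Iw_I*|P_If|^2\le\int(\max_Iw_I*g)\sum_I|P_If|^2$. By duality, it is enough to prove
\begin{align}
\Big\|\sum_I|P_If|^2\Big\|_n&\le\Norm f_{2n}^2,\label{lp}\\
\big\|\max_Iw_I*g\big\|_{n'}&\lesssim N^{1-2/n}\log(2+r/\sigma)\Norm g_{n'}.\label{nik}
\end{align}

For \eqref{lp}, rescale so that $r=1$. The Fej\'er kernel $\Phi\ge0$ satisfies $\sum_k\Phi(y+2\pi k)=\frac1{2\pi}$. For fixed $x$, the numbers $P_If(x)=\int e^{icy}\Phi(y)f(x-ye_1)\,dy$ are $2\pi$ times Fourier coefficients of the $2\pi$-periodization of $\Phi(y)f(x-ye_1)$. Bessel's inequality and Cauchy--Schwarz give
\begin{align*}
\sum_I|P_If(x)|^2\le\int\Phi(y)|f(x-ye_1)|^2\,dy,
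\end{align*}
and \eqref{lp} follows.

For \eqref{nik}, linearize the maximum as $w_{I(x)}*g(x)$. This operator has norm $O(N)$ on $L^1$. By the Riesz--Thorin theorem, it suffices to bound it on $L^2$ by $O(\log(2+1/\tau))$, where $\tau=\sigma/r$. Let $k_\theta$ be the indicator function of $\{|x_1+\theta x_2|\le\tau,\ |x_2|\le1\}$, divided by the area $4\tau$ of this set. Since $w\lesssim\sum_{L=1,2,4,\dots}L^{-5/2}1_{[-L,L]^2}$, we may replace $w_I$ by $k_{\theta_I}$ after summing in $L$ and dilating.

So let $Ug(x)=k_{\theta(x)}*g(x)$. The kernel of $UU^*$ is the symmetric function $k_{\theta(x)}*k_{\theta(y)}(x-y)$. The function $k_\theta*k_{\theta'}(z)$ is $O((\tau+|\theta-\theta'|)^{-1})$, and it vanishes unless $|z_2|\le2$ and $|z_1+\theta z_2|\le2\tau+|\theta-\theta'|$. Thus, whatever $\theta'\in[-1,1]$ is,
\begin{align*}
k_\theta*k_{\theta'}(z)\lesssim\frac{1_{\{|z_2|\le2,\ |z_1+\theta z_2|\le2\tau+2\}}}{\tau+|z_1+\theta z_2|}.
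\end{align*}
The right side has integral $O(\log(2+1/\tau))$, and Schur's test completes the proof.
\end{proof}

\section{Construction of $\Omega$ and a decomposition of its boundary}\label{constr}

Fix $m$ and $\kappa$ as in Theorem \ref{main}, and put $s=\frac\kappa{1-\kappa}$, so that $0<s\le\frac1m$. We begin with the measure. Its $n$-fold convolution with itself is denoted by $\mu^{*n}$.

\begin{lemma}\label{measure}
There is a probability measure $\mu$ on $[-1,1]$ with mean zero such that, for all $\epsilon>0$ and $0<r\le1$,
\begin{align}
\mu([x-r,x+r])&\gtrsim_\epsilon r^{s+\epsilon},&&x\in\operatorname{supp}\mu,\label{lower}\\
\mu^{*n}([x-r,x+r])&\lesssim_\epsilon r^{ns-\epsilon},&&x\in\R,\quad1\le n\le m.\label{upper}
\end{align}
\end{lemma}

\begin{proof}
Put $\ell_k=(k!)^{-1/s}$. Choose independent random integers $\nu_j$, uniformly distributed in $\{j+1,\dots,2j\}$, and let
\begin{align*}
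X=\sum_{j\ge2}\ell_{j-1}\log(\nu_j/j).
\end{align*}
Since $\ell_j\le\ell_{j-1}/4$ and $\frac43\log2<1$, the terms with $j>k$ have their sum in $[0,\ell_k]$. In particular $0\le X\le1$, and we let $\mu$ be the law of $X-\mathbb EX$. By translation it suffices to prove the estimates for the law of $X$. Both $\ell_k/\ell_{k+1}$ and $C^k$, for any constant $C$, are $O_\epsilon(\ell_k^{-\epsilon})$. We may therefore assume $r=\ell_k$ and ignore factors $C^k$.

The values of the series form a compact set, so each point $x$ of the support is such a value. With probability $1/k!=\ell_k^s$, the digits $\nu_2,\dots,\nu_k$ agree with those of $x$, and then $|X-x|\le\ell_k$. This proves \eqref{lower}.

A sum of $n$ independent copies of $X$ has the form
\begin{align*}
Y=\sum_{j\ge2}\ell_{j-1}\log(Z_j/j^n),
\end{align*}
where the $Z_j\le(2j)^n$ are independent and $Z_j$ is a product of $n$ independent copies of $\nu_j$. An integer $z\ge1$ has $O_\epsilon(z^\epsilon)$ divisors \cite[Theorem 315]{hw}, so $Z_j$ takes each value with probability $O_\epsilon(j^{-n+\epsilon})$.

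Suppose that $|Y-x|\le\ell_k$ and $2\le j\le k$. The partial sum of $Y$ up to index $j$ is then within $(n+1)\ell_j$ of $x$. Given $Z_2,\dots,Z_{j-1}$, this confines $\log Z_j$ to an interval of length $O(\ell_j/\ell_{j-1})=O(j^{-n})$, because $n\le m\le1/s$. The logarithms of the integers in $[1,(2j)^n]$ are $(2j)^{-n}$-separated, so only $O(1)$ values of $Z_j$ are possible. Hence
\begin{align*}
\mathbb P(|Y-x|\le\ell_k)\le\prod_{j=2}^kC_\epsilon j^{-n+\epsilon}\le C_\epsilon^k\,\ell_k^{s(n-\epsilon)},
\end{align*}
which proves \eqref{upper}.
\end{proof}

\subsection*{Construction of $\Omega$}
Define
\begin{align*}
\gamma(t)=\int|t-u|\,d\mu(u)-10.
\end{align*}
By \eqref{upper}, $\mu$ has no atoms. Thus $\gamma$ is a convex $C^1$ function with $|\gamma'|\le1$ and $\gamma''=2\mu$. Since $\mu$ has mean zero, $\gamma(t)=|t|-10$ for $|t|\ge1$. Let $\Omega$ be the intersection of the four rotations of $\{\xi_2>\gamma(\xi_1)\}$ through multiples of $\pi/2$. This is the square $\{|\xi_1|+|\xi_2|<10\}$ with its corners rounded off. Its boundary is $C^1$, and coincides with the graph of $\gamma$ in the region $\{|\xi_1|\le9,\ \xi_2<0\}$.

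As $\Omega$ contains the unit disc, the convex function $\rho$ has Lipschitz constant at most $1$. Consequently
\begin{align}\label{geom1}
|1-\rho(\xi)|\le|\xi_2-\gamma(\xi_1)|\qquad\text{if }|\xi_1|\le9.
\end{align}
Conversely,
\begin{align}\label{geom2}
|\xi_2-\gamma(\xi_1)|\le20|1-\rho(\xi)|\qquad\text{if }|\xi_1|\le8,\ \xi_2<0,\ |1-\rho(\xi)|\le\tfrac1{10},
\end{align}
because in that case $\xi/\rho(\xi)$ lies on the graph of $\gamma$, within distance $10|1-\rho(\xi)|$ of $\xi$.

\subsection*{Decomposition of $\partial\Omega$}
The next lemma supplies the partition of unity and all the counting that we need.

\begin{lemma}\label{tents}
Let $0<\delta<1$. For each dyadic $r\in(\delta/2,1]$ there is a finite family $\mathcal I_r$ of intervals $I=[c-r,c+r]$ with $c\in r\mathbb Z$, together with coefficients $a_I\in[0,1]$, such that the following hold.
\begin{enumerate}
\item $\sum_r\sum_{I\in\mathcal I_r}a_I\Lambda_I=1$ on $[-6,6]$.
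\item $2I\subset[-8,8]$, and $|\gamma(t)-\gamma(c)-\gamma'(c)(t-c)|\le4\delta$ for $t\in2I$.
\item $\operatorname{card}(\mathcal I_r)\lessapprox\delta^{-\kappa}$.
\item For $2\le n\le m$ and $x\in\R$, the number of tuples $(I_1,\dots,I_n)\in\mathcal I_r^n$ with $x\in I_1+\dots+I_n$ is $\lessapprox1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the sum of the tents on $[c-1,c+1]$, $c=-6,\dots,6$. It equals $1$ on $[-6,6]$ and is at most $1$ everywhere. Whenever a tent $\Lambda_I$ in the sum has $r\mu(2I)>\delta$, replace it using the identity
\begin{align*}
\Lambda_{[c-r,c+r]}=\tfrac12\Lambda_{[c-r,c]}+\Lambda_{[c-r/2,c+r/2]}+\tfrac12\Lambda_{[c,c+r]}.
\end{align*}
No tent with $r\le\delta$ is split, so the process ends. Collect equal terms, and let $\mathcal I_r$ consist of the remaining intervals of radius $r$. The sum has not changed. This gives (1), and evaluating the sum at the center of $I$ gives $a_I\le1$. The inclusion $2I\subset[-8,8]$ is preserved by splitting. On $2I$ we have $|\gamma'-\gamma'(c)|\le2\mu(2I)\le2\delta/r$, and (2) follows.

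Every $I\in\mathcal I_r$ satisfies $\mu(7I)>\delta/(2r)$. Indeed, if $r=1$ then $7I\supset[-1,1]$. Otherwise $I$ arose from splitting an interval $J$ with $2r\mu(2J)>\delta$, and $2J\subset7I$. In particular $7I$ meets $\operatorname{supp}\mu$, so by \eqref{lower},
\begin{align}\label{mass}
\mu(8I)\gtrapprox\max\{\delta/r,\,r^s\}\ge(\delta/r)^\kappa\,r^{s(1-\kappa)}=\delta^\kappa.
\end{align}
The intervals $8I$, $I\in\mathcal I_r$, have bounded overlap, which proves (3).

Likewise, the boxes $8I_1\times\dots\times8I_n$ have bounded overlap, and by \eqref{mass} each has $\mu^{\otimes n}$-measure $\gtrapprox r^{ns}$. If $x\in I_1+\dots+I_n$, the box lies in the slab $\{|t_1+\dots+t_n-x|\le9nr\}$. This slab has measure $\lessapprox r^{ns}$ by \eqref{upper}, which proves (4).
\end{proof}

\begin{lemma}\label{dimension}
The domain $\Omega$ satisfies $\kappa_\Omega=\kappa$.
\end{lemma}

\begin{proof}
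By Lemma \ref{tents}, the graph of $\gamma$ over $[-6,6]$ is covered by $\lessapprox\delta^{-\kappa}$ caps of size $5\delta$. Four rotations of this arc cover $\partial\Omega$, so $\kappa_\Omega\le\kappa$.

Conversely, take a $\delta$-cap with $\delta<\frac1{10}$ and supporting line $\ell$. Suppose it meets the graph of $\gamma$ over $[-1,1]$, and let $J=[t-d,t+d]$ be the smallest closed interval containing the projection of this intersection. The midpoint $\xi$ of the chord over $J$ lies in $\overline\Omega$ and within $\delta$ of $\ell$. Since $\rho\ge1$ on $\ell$, we get $0\le1-\rho(\xi)\le\delta$. By \eqref{geom2},
\begin{align*}
\int(d-|u-t|)_+\,d\mu(u)=\frac{\gamma(t-d)+\gamma(t+d)}2-\gamma(t)\le20\delta.
\end{align*}
Put $r=\delta^{1-\kappa}$. The points of $J$ at distance at least $r$ from both endpoints have $\mu$-measure at most $20\delta/r=20\delta^\kappa$. The rest of $J$ has measure $\lessapprox r^s=\delta^\kappa$, by \eqref{upper} with $n=1$. Thus $\mu(J)\lessapprox\delta^\kappa$ for every cap. Since $\mu([-1,1])=1$, we conclude that $N(\Omega,\delta)\gtrapprox\delta^{-\kappa}$.
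\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}

The positive results reduce to an estimate at a single scale.

\begin{proposition}\label{scale}
Let $\phi\in C_0^\infty((\frac12,2))$, and put $h_\delta=\phi((1-\rho)/\delta)$ for $0<\delta\le1$. Then
\begin{align*}
\Norm{\mathcal F^{-1}h_\delta}_1\lessapprox\delta^{-\kappa},\qquad\Norm{h_\delta}_{M_{2n}}\lessapprox\delta^{-\kappa(\frac12-\frac1n)}\quad(n=2,\dots,m).
\end{align*}
\end{proposition}

\begin{proof}
If $\delta>\frac1{20}$, Lemma \ref{kernel} with $g(\eta)=(1-\rho(10\eta))/\delta$ and Cauchy--Schwarz give $\Norm{\mathcal F^{-1}h_\delta}_1\lesssim1$. Assume then that $\delta\le\frac1{20}$. Now $h_\delta$ is supported in the compact set $\{\frac9{10}\le\rho\le1\}$, which is covered by the four rotations of $V=\{|\xi_1|<6,\ \xi_2<0\}$. By a partition of unity and symmetry, it suffices to estimate $bh_\delta$ for a fixed $b\in C_0^\infty(V)$.

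Put $\sigma=50\delta$. For each interval $I=[c-r,c+r]$ of Lemma \ref{tents}, set $\theta_I=\gamma'(c)$ and
\begin{align*}
A_I\eta=\big(c+r\eta_1,\ \gamma(c)+\theta_Ir\eta_1+\sigma\eta_2\big),\qquad h_I=h_\delta\cdot(\chi\circ A_I^{-1}).
\end{align*}
By \eqref{geom2} and Lemma \ref{tents}(2), the function $b(\xi)h_\delta(\xi)\Lambda_I(\xi_1)$ vanishes outside $A_I([-1,1]^2)$. Hence Lemma \ref{tents}(1) gives
\begin{align*}
(bh_\delta)(D)=b(D)\sum_rS_r,\qquad S_r=\sum_{I\in\mathcal I_r}a_Ih_I(D)P_I.
\end{align*}
The kernel of $b(D)$ is integrable, and there are $O(\log\delta^{-1})$ values of $r$. It is therefore enough to estimate a single $S_r$.

The function $g=(1-\rho\circ A_I)/\delta$ is concave. By \eqref{geom1} and Lemma \ref{tents}(2), it satisfies $|g|\le104$ on $[-2,2]^2$. So Lemma \ref{kernel} applies to $h_I\circ A_I=\chi\cdot(\phi\circ g)$. Changing variables, we find that $K_I=\mathcal F^{-1}h_I$ satisfies $\int|K_I|^2w_I^{-1}\lesssim1$, with $w_I$ as in \eqref{weight}. By Cauchy--Schwarz,
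\begin{align}\label{pointwise}
\Norm{K_I}_1\lesssim1,\qquad|K_I*u|^2\lesssim w_I*|u|^2\quad\text{for all }u\in L^2.
\end{align}
The first inequality and Lemma \ref{tents}(3) show that the kernel of $S_r$ has $L^1$ norm $\lessapprox\delta^{-\kappa}$.

Now let $f$ be a Schwartz function, and put $f_I=a_IK_I*P_If$ for $I\in\mathcal I_r$. The Fourier transform of $f_{I_1}\cdots f_{I_n}$ is supported in $(I_1+\dots+I_n)\times\R$. By Plancherel's theorem and Lemma \ref{tents}(4),
\begin{align*}
\Norm{S_rf}_{2n}^{2n}=\Big\|\sum_{I_1,\dots,I_n}f_{I_1}\cdots f_{I_n}\Big\|_2^2\lessapprox\sum_{I_1,\dots,I_n}\Norm{f_{I_1}\cdots f_{I_n}}_2^2=\Big\|\sum_I|f_I|^2\Big\|_n^n.
\end{align*}
Finally, \eqref{pointwise}, Lemma \ref{square} and Lemma \ref{tents}(3) yield
\begin{equation*}
\Norm{S_rf}_{2n}^2\lessapprox\Big\|\sum_Iw_I*|P_If|^2\Big\|_n\lessapprox\delta^{-\kappa(1-\frac2n)}\Norm f_{2n}^2.\qedhere
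\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\lambda>0$]
Lemma \ref{dimension} gives $\kappa_\Omega=\kappa$. Choose $\psi\in C_0^\infty((\frac12,2))$ with $\sum_{k\ge0}\psi(2^ku)=1$ for $0<u\le1$, and take $\phi(u)=u^\lambda\psi(u)$. Then
\begin{align}\label{dyadic}
(1-\rho)_+^\lambda=\sum_{k\ge0}2^{-k\lambda}h_{2^{-k}}.
\end{align}
The expression $\frac{m+2}p-m-1$ is affine in $1/p$. It equals $1$ at $p=1$ and $\frac12-\frac1m$ at $p=\frac{2m}{2m-1}$. Proposition \ref{scale} with $n=m$, duality and interpolation therefore give
\begin{align*}
\Norm{h_\delta}_{M_p}\lessapprox\delta^{-\kappa(\frac{m+2}p-m-1)},\qquad1\le p\le\tfrac{2m}{2m-1}.
\end{align*}
In the same way, the case $n=2$ gives $\Norm{h_\delta}_{M_p}\lessapprox1$ for $\frac43\le p\le4$. So \eqref{dyadic} converges in $M_p$ in both of the stated ranges.
\end{proof}

For the negative result we use Fefferman's counterexample in its vector-valued form. For a unit vector $v$, let $H_v$ be the operator with multiplier $1_{\{\xi\cdot v>0\}}$.

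\begin{customthm}{B}[Fefferman, \cite{feff2}]\label{feffthm}
If $2<p<\infty$, there is no constant $C$ such that
\begin{align}\label{vv}
\Big\|\Big(\sum_j|H_{v_j}f_j|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p
\end{align}
for all finite sequences of unit vectors $v_j$ and functions $f_j\in L^2\cap L^p(\R^2)$.
\end{customthm}

\begin{proof}[Proof of Theorem \ref{main} for $\lambda\le0$]
If $\lambda<0$, the multiplier is an unbounded function, so $T_\lambda$ is bounded on no $L^p$. For $\lambda=0$ we follow Meyer's argument from \cite{feff2}. Suppose that $T_0$ is bounded on $L^p$ for some $p\ne2$. By duality and interpolation we may assume $2<p<\infty$.

Given $v_j$, choose $\zeta_j\in\partial\Omega$ with inner unit normal $v_j$. Since $\partial\Omega$ is $C^1$, the sets $R(\Omega-\zeta_j)$ increase to the half-plane $\{\xi\cdot v_j>0\}$ as $R\to\infty$. Hence
\begin{align*}
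e^{-iR\zeta_j\cdot x}\,1_{R\Omega}(D)\big[e^{iR\zeta_j\cdot x}f_j\big]\longrightarrow H_{v_j}f_j\quad\text{in }L^2,
\end{align*}
and almost everywhere along a subsequence. By scaling, $1_{R\Omega}(D)$ has the same norm on $L^p$ as $T_0$. By the Marcinkiewicz--Zygmund theorem it is also bounded on $L^p(\ell^2)$, uniformly in $R$. Fatou's lemma now gives \eqref{vv}, contradicting Theorem \ref{feffthm}.
\end{proof}

\section{Concluding remarks}\label{concl}

The larger range of $\kappa$ has a simple source. A piece of our curve of length $r$ that carries mass $r^s$ deviates from its tangent by about $r^{1+s}$, whereas a piece of a parabola deviates by $r^2$. A Cantor set of dimension $s$ thus yields $\kappa_\Omega=\frac s{1+s}$ here, compared with $\frac s2$ on a parabola. The restriction $s\le\frac1m$ is forced by \eqref{upper}, since $\mu^{*m}$ is a probability measure on a bounded interval. So $\frac1{m+1}$ is the limit of this construction. We do not know whether Theorem \ref{main} holds for larger $\kappa$ when $m\ge3$.

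Interpolating the cases $n=2$ and $n=m$ of Proposition \ref{scale} also covers the remaining exponents $\frac{2m}{2m-1}\le p\le\frac43$. There $T_\lambda$ is bounded for $\lambda>\kappa(\frac2p-\frac32)$, which is half of the threshold in Theorem \ref{szthm}. The additive energy criterion and the lower bounds for general domains in \cite{cl} are not needed for Theorem \ref{main}, and we have not reproved them.

\end{document}
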